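\documentclass[twocolumn,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Classification of topological Anderson insulators with latent symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological Anderson insulators can be protected by a latent symmetry, which belongs to the isospectral reduction of a lattice rather than to the lattice itself. So far, such phases have been known through examples. Here we classify them, in any dimension and any symmetry class, for lattices glued from finite blocks. A latent chiral or particle-hole symmetry singles out finitely many energies. We prove that the phases which insulate at $m$ of these energies correspond one-to-one to $m$-tuples of conventional phases, so that each entry of the tenfold way is raised to the power $m$. This holds for gapped and ungapped insulators, and also when the symmetry is imposed at the $m$ energies only. For one energy, latent symmetry therefore gives no new phase. For several energies it does. We construct a real chain with no conventional chiral symmetry in which uniform disorder on one bond per cell induces arbitrary winding numbers at $m$ energies, each in a prescribed window of disorder strength. We also derive the bulk-boundary correspondence, classify the chiral phases available to a fixed building block, and realize every entry of the table as a gapped topological Anderson insulator.
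\end{abstract}

\maketitle

\section{Introduction}

Disorder and topology usually compete, but disorder can also turn a trivial insulator into a topological Anderson insulator (TAI) \cite{Li09,Groth09}. In chiral chains the TAI is labeled by a winding number, and its transitions are marked by a diverging localization length \cite{Mondragon14}. It has been observed with cold atoms \cite{Meier18}, and recent models display large winding numbers and repeated transitions \cite{Mannai26,Ji25}. These phases fit into the tenfold way \cite{Schnyder08,Kitaev09}, which extends to disordered systems \cite{Prodan16,Alldridge20,Chung26}. In that scheme, a chiral or particle-hole symmetry distinguishes a single energy, the center of the spectrum.

A latent symmetry is a symmetry of the isospectral reduction (ISR), the energy-dependent Hamiltonian left after some sites are eliminated \cite{Bunimovich14,Smith19,Rontgen21}. R\"ontgen \emph{et al.}\ found clean chains whose ISR is a Su-Schrieffer-Heeger (SSH) model with on-site potential $V(E)$, and showed that each solution of $E=V(E)$ has its own topological transition \cite{Rontgen24}. Higher-order and Haldane models followed \cite{Eek25,Moustaj25}; see also Ref.~\cite{Asym25}. More recently, the symmetry has been imposed only at selected energies (partial latent symmetry) \cite{Eek26}, or only on one sublattice \cite{Lee26}. Lin, Wang, Li, and Zuo added disorder \cite{Lin25}. They identified TAIs, with an invariant equal to 0 or 1, in several chains that reduce to one nearest-neighbor channel.

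Reference~\cite{Lin25} asks whether TAIs exist beyond geometric symmetries and the tenfold way. Examples leave part of this question open. They do not tell us which phases exist, whether invariants at different energies are independent, or whether further invariants have been missed. To our knowledge, these points have not been settled even without disorder.

In this work we settle them. We show that the phases of a latent-symmetric lattice which insulates at $m$ distinguished energies are exactly the $m$-tuples of conventional phases. There is no constraint among the $m$ entries, and there is no additional invariant. The proof rests on two properties of glued lattices: their reductions can be mixed linearly, and they can be prescribed at $m$ energies by rational interpolation. Both build on the gluing rule of Ref.~\cite{Lin25} and on the unfolding of a reduction into a matrix \cite{Kempton22}. Reading off topology from a Green's function at one frequency is an idea familiar from interacting insulators \cite{Gurarie11,Wang12}.

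Section~\ref{sec:found} sets up the ISR and constructs a normal form. Section~\ref{sec:class} proves the classification and treats boundary states. In Sec.~\ref{sec:models} we study lattices made from a fixed block, an exactly solvable chain, and gapped TAIs in any dimension. We conclude in Sec.~\ref{sec:summary}.

\section{Theoretical foundations}\label{sec:found}

\subsection{Isospectral reduction and insulators}

Each cell of $\Z^d$ contains a fixed number of retained sites and a bounded number of hidden sites. With respect to this partition, the Hamiltonian and its ISR are
\begin{equation}
H=\begin{pmatrix}h&Y\\Y^\dagger&K\end{pmatrix},\quad
\R(E)=h+Y(E-K)^{-1}Y^\dagger .
\end{equation}
The matrix $H$ may be random, with entries and range bounded uniformly in the disorder. We write $\langle\cdot\rangle$ for the disorder average. As in Ref.~\cite{Lin25}, the lattice is glued from finite blocks, so $K$ is a direct sum of clusters of bounded size. We call the eigenvalues of $K$ \emph{hidden levels}.

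We use two notions of an insulator at a real energy $E$. A Hamiltonian $H$ is \emph{gapped} if $\|(H-E)^{-1}\|$ is bounded uniformly in the disorder. It is \emph{localized} if, almost surely, $H-E$ has a two-sided matrix inverse $G$, and
\begin{equation}\label{eq:loc}
\big\langle |G(x,y)|^s\big\rangle\le C e^{-\kappa|x-y|}
\end{equation}
for some $0<s<1$ and $C,\kappa>0$. This is a fixed-energy form of the fractional-moment bound \cite{Aizenman93}. It allows $E$ to lie in the spectrum, as it does in an ungapped TAI. Below, ``insulates'' refers to either notion, chosen once and for all.

Suppose $E$ keeps a fixed distance from the hidden levels, and put $M=\R(E)-E$. Direct multiplication gives
\begin{equation}\label{eq:factor}
\begin{gathered}
H-E=L^\dagger\begin{pmatrix}M&0\\0&K-E\end{pmatrix}L,\\
L=\begin{pmatrix}I&0\\(K-E)^{-1}Y^\dagger&I\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ins}
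$H$ insulates at $E$ if and only if $M$ insulates at zero. The retained block of $G$ is $M^{-1}$.
\end{lemma}

\begin{proof}
Since the clusters are finite, $(K-E)^{-1}$, $L$, and $L^{-1}$ are bounded and have finite range. Multiplication by such matrices preserves norm bounds. It also preserves Eq.~\eqref{eq:loc}, because $|a+b|^s\le|a|^s+|b|^s$. Both claims now follow from Eq.~\eqref{eq:factor}.
\end{proof}

The constants in this lemma depend only on the bounds assumed above, so they are uniform along any family that obeys those bounds uniformly.

\subsection{Latent symmetry classes}

A \emph{class} $\X$ is a real vector space of bounded, finite-range random Hamiltonians on the retained sites. The main examples are the ten Altland-Zirnbauer classes. Their members commute with an on-site time reversal, or anticommute with an on-site particle-hole or chiral operator, or both. Crystalline symmetries and the half-chiral condition of Ref.~\cite{Lee26} are also linear, and are included. A \emph{conventional phase} is a path component of the members of $\X$ that insulate at zero. All paths are norm continuous, uniformly in the disorder, with uniform range and uniform constants.

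Extending the definition in Ref.~\cite{Lin25}, we say that $H$ has \emph{latent symmetry} $\X$ if
\begin{equation}\label{eq:latent}
\R(E)-V(E)I\in\X
\end{equation}
for all real $E$ outside the spectrum of $K$, where $V(E)$ is real and nonrandom. We equip $H$ with \emph{marked energies} $E_1<\dots<E_m$. These must keep a fixed distance from the hidden levels, $H$ must insulate at each of them, and
\begin{equation}\label{eq:Mk}
M_k:=\R(E_k)-E_k\in\X .
\end{equation}
If $I\notin\X$, Eq.~\eqref{eq:Mk} means $V(E_k)=E_k$. A \emph{partial} latent symmetry \cite{Eek26} drops Eq.~\eqref{eq:latent} and only asks that $M_k\in\X_k$, where the class $\X_k$ may depend on $k$.

Two such systems belong to the same \emph{latent phase} if they are related by a finite sequence of the following moves:
\begin{enumerate}
\item[(i)] deform $H$ and $E_1<\dots<E_m$ continuously, keeping all the conditions above uniformly;
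\item[(ii)] add or remove decoupled hidden clusters whose levels stay away from the $E_k$.
\end{enumerate}

The next lemma describes the energies that can be marked. For latent SSH chains, the count of roots goes back to Ref.~\cite{Rontgen24}.

\begin{lemma}\label{lem:V}
Let the members of $\X$ anticommute with an on-site unitary or antiunitary operator $\Theta$. Then, for some $m\geq1$,
\begin{equation}\label{eq:V}
V(E)=v_0+\sum_{p=1}^{m-1}\frac{w_p}{E-\epsilon_p},\qquad w_p>0 .
\end{equation}
The equation $E=V(E)$ has exactly $m$ roots, and they interlace the poles. Each hidden level is a pole of $V$ or an eigenvalue of $H$.
\end{lemma}

\begin{proof}
We have $\R+\Theta\R\Theta^{-1}=2VI$. Every matrix element of $\R$ involves finitely many clusters, so $V$ is rational, with simple real poles and a finite limit at infinity. Let $P_\epsilon$ be the eigenprojector of $K$ at $\epsilon$, let $\Sigma_\epsilon=YP_\epsilon Y^\dagger\ge0$, and let $w_\epsilon$ be the residue of $V$ there. Comparing residues gives
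\[
\Sigma_\epsilon+\Theta\Sigma_\epsilon\Theta^{-1}=2w_\epsilon I .
\]
Hence $w_\epsilon\geq0$. If $w_\epsilon=0$, then $YP_\epsilon=0$, and the range of $P_\epsilon$ consists of eigenstates of $H$. Finally, $E-V(E)$ increases from $-\infty$ to $+\infty$ on each of the $m$ intervals cut out by the poles.
\end{proof}

Thus, for fixed $V$, a gap of $H$ at a root $E_k$ automatically keeps the hidden levels away from $E_k$.

\subsection{Gluing and normal form}

When blocks are glued along retained sites, their reductions add \cite{Lin25}. We use this rule to build a lattice with prescribed $M_1,\dots,M_m$.

Choose $E_1<\epsilon_1<E_2<\dots<\epsilon_{m-1}<E_m$ and let $\delta=\min|E_k-\epsilon_p|$. Choose also a set of bonds between retained sites that contains all nonzero entries of the $M_k$. Loops are allowed, and each site must lie on the same number $z$ of bonds. One may always take all pairs within a fixed range.

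\begin{lemma}[Normal form]\label{lem:nf}
Suppose $z|M_k(x,y)|\le\delta$ for all $k,x,y$; for $m=1$ no condition is needed. Then there is a glued lattice with hidden levels $\epsilon_p$ and
\begin{equation}\label{eq:nf}
\R(E)=E-\varphi(E)+\varphi(E)\sum_{k=1}^m\frac{Z_kM_k}{E-E_k},
\end{equation}
where
\begin{equation}
\varphi(E)=\frac{\prod_k(E-E_k)}{\prod_p(E-\epsilon_p)},\qquad Z_k=\frac1{\varphi'(E_k)} .
\end{equation}
In particular, $\R(E_k)-E_k=M_k$. If all $M_k\in\X$, the lattice has latent symmetry $\X$ with $V=E-\varphi$. It depends continuously on the data, and it is real if the $M_k$ are real.
\end{lemma}

\begin{proof}
By interlacing, $\varphi$ has a negative residue $-w_p$ at each $\epsilon_p$. So $E-\varphi$ has the form \eqref{eq:V}, and $\varphi'>0$. Hence $Z_k>0$. From $1/\varphi=\sum_kZ_k/(E-E_k)$ at large $E$ we get $\sum_kZ_k=1$. Expanding Eq.~\eqref{eq:nf} in partial fractions gives
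\begin{equation}\label{eq:pf}
\begin{gathered}
\R(E)=v_0+\sum_kZ_kM_k+\sum_p\frac{w_p(I+X_p)}{E-\epsilon_p},\\
X_p=\sum_k\frac{Z_kM_k}{E_k-\epsilon_p}.
\end{gathered}
\end{equation}
We take $h=v_0+\sum_kZ_kM_k$. To produce the pole at $\epsilon_p$, put $\alpha=\sqrt{w_p/z}$ and $u=zX_p(x,y)$ for each bond $(x,y)$, ordered lexicographically. By assumption, $|u|\le1$.

If $x\neq y$, add two hidden sites $C,D$ of energy $\epsilon_p$ with
\[
Y_{xC}=\alpha,\quad Y_{yC}=\alpha u^*,\quad Y_{yD}=\alpha\sqrt{1-|u|^2}.
\]
This block contributes
\[
\frac{\alpha^2}{E-\epsilon_p}\begin{pmatrix}1&u\\u^*&1\end{pmatrix}
\]
to the ISR. If $x=y$, add one hidden site of energy $\epsilon_p$ with coupling $\alpha\sqrt{1+u}$. Summing over all bonds yields the residue $z\alpha^2I+\alpha^2zX_p=w_p(I+X_p)$. The remaining claims can be read off from these formulas.
\end{proof}

The four-site block used here is essentially the block $G_2$ of Ref.~\cite{Lin25}. We shall see that it suffices for every latent phase.

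\section{Classification}\label{sec:class}

\subsection{Latent periodic table}

\begin{theorem}\label{thm:main}
Fix the dimension, the retained sites, and $m\ge1$.

(a) For any class $\X$, the map $H\mapsto(M_1,\dots,M_m)$ induces a bijection from the latent phases with $m$ marked energies to the $m$-tuples of conventional phases of $\X$.

(b) For partial latent symmetry, the same map is a bijection onto the product of the sets of conventional phases of $\X_1,\dots,\X_m$.

(c) For the classes of Lemma~\ref{lem:V}, part (a) remains true if $V$ is a prescribed function \eqref{eq:V}, held fixed in all deformations, whose $m$ roots are marked.
\end{theorem}

\begin{proof}
\emph{The map is well defined.} By Lemma~\ref{lem:ins}, move (i) gives a path of conventional insulators for each $M_k$. Move (ii) does not change $\R$.

\emph{Every tuple occurs.} Given conventional insulators $M_k$, take $c>0$ so small that Lemma~\ref{lem:nf} applies to the $cM_k$. The normal form insulates at each $E_k$ by Lemma~\ref{lem:ins}, and $cM_k$ lies in the phase of $M_k$.

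\emph{Each system is equivalent to its normal form.} Let $H$ be given. Let $H'$, with blocks $h',Y',K'$, be a normal form for $cM_1,\dots,cM_m$ with the same marked energies. For $0\le\theta\le1$, attach both hidden networks to the same retained sites:
\begin{equation}\label{eq:mix}
H_\theta=\begin{pmatrix}
(1-\theta)h+\theta h'&\sqrt{1-\theta}\,Y&\sqrt\theta\,Y'\\
\sqrt{1-\theta}\,Y^\dagger&K&0\\
\sqrt\theta\,Y'^\dagger&0&K'
\end{pmatrix}.
\end{equation}
The hidden levels do not depend on $\theta$, and the reduction is
\begin{equation}
\R_\theta(E)=(1-\theta)\R(E)+\theta\R'(E).
\end{equation}
Since $\X$ is a vector space, Eq.~\eqref{eq:latent} holds along the path, with $V_\theta=(1-\theta)V+\theta V'$. Moreover,
\begin{equation}
\R_\theta(E_k)-E_k=(1-\theta+c\theta)M_k .
\end{equation}
By Lemma~\ref{lem:ins}, $H_\theta$ insulates at every $E_k$, uniformly in $\theta$. At $\theta=0$ and $\theta=1$, one of the two hidden networks decouples and can be removed. Hence $H$ and $H'$ lie in the same latent phase.

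\emph{Equal tuples imply equal phases.} Suppose the matrices $M_k$ of two systems are joined by paths of conventional insulators. Interpolate the marked energies linearly, and place the $\epsilon_p$ at their midpoints. One bond set and one small $c$ work along all the paths. Lemma~\ref{lem:nf} then gives a path of normal forms, which insulate uniformly by Lemma~\ref{lem:ins}. By the previous step, its end points are equivalent to the two systems. This proves (a).

For (b), repeat the argument and check membership in $\X_k$ only at $E_k$. For (c), choose the $\epsilon_p$ to be the poles of $V$. The function $E-V(E)$ is determined by its zeros and poles, so every normal form has the prescribed $V$, and so does every $H_\theta$.
\end{proof}

All these constructions commute with translations. The theorem therefore also holds within periodic or ergodic ensembles. It covers weak, crystalline, and unstable invariants as well as strong ones. Table~\ref{tab} lists the strong invariants that result from inserting the tenfold way \cite{Schnyder08,Kitaev09}.

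\begin{table}[b]
\caption{Strong invariants of gapped insulators with $m$ marked energies, for the seven latent classes with a chiral or particle-hole symmetry.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Latent class&$d=1$&$d=2$&$d=3$\\ \hline
AIII&$\Z^m$&0&$\Z^m$\\
BDI&$\Z^m$&0&0\\
D&$\Z_2^m$&$\Z^m$&0\\
DIII&$\Z_2^m$&$\Z_2^m$&$\Z^m$\\
CII&$(2\Z)^m$&0&$\Z_2^m$\\
C&0&$(2\Z)^m$&0\\
CI&0&0&$(2\Z)^m$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Consequences}

For $m=1$ the normal form is $E_1+M_1$, with no hidden sites. Any latent insulator considered at one energy, including one with latent mirror symmetry, can thus be deformed into a conventional symmetric insulator. Classes with only commuting symmetries bring no surprise for larger $m$ either, since a conventional Hamiltonian already carries their invariants in every gap.

The new feature is that chiral and particle-hole invariants can occur independently at any number of energies. In classes BDI and CI the $M_k$ can be chosen real, and then so is the normal form. Real hopping networks, which as members of class AI have no strong invariant for $d=1,2,3$, thus realize $\Z^m$ for $d=1$ and $(2\Z)^m$ for $d=3$.

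Parts (a) and (b) also show that partial and full latent symmetry protect the same phases. If all $\X_k$ coincide, every partially symmetric insulator can be deformed into a fully symmetric one.

The condition on hidden levels cannot be dropped. Let $\tau$ be an SSH chain of isolated dimers, so that $\tau^2=I$, and take $h=0$, $Y=I$, $K=\eta\tau$. Then $\R(E)=(E+\eta\tau)/(E^2-\eta^2)$ has latent chiral symmetry, and $M=-\tau/\eta$ at the root $E=0$. The lattice is gapped at zero for all $\eta$, but at $\eta=0$ it does not depend on $\tau$. The two dimerizations are therefore connected if hidden levels may cross the marked energy. This is a transition through a zero of the Green's function \cite{Gurarie11}. By Lemma~\ref{lem:V}, it cannot occur in a gapped system with fixed $V$.

\subsection{Boundary states}

For a set $\Omega$ of cells, delete the retained sites outside $\Omega$, and keep intact every cluster attached to the remaining ones. The resulting lattice $H_\Omega$ has the reduction $\Pi\R\Pi$, where $\Pi$ projects onto $\Omega$. By Eq.~\eqref{eq:factor}, $E_k$ lies in the spectrum of $H_\Omega$ exactly when zero lies in that of $\Pi M_k\Pi$. The two eigenspaces are related by the finite-range map $L$. Hence the conventional bulk-boundary correspondence \cite{Prodan16,Alldridge20} carries over to each marked energy, in any dimension.

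For chiral chains we need an invariant that survives without a gap. Let $d=1$, let each cell contain equally many retained $A$ and $B$ sites, and write
\begin{equation}
M_k=\begin{pmatrix}0&q_k^\dagger\\q_k&0\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:ins}, $g_k=q_k^{-1}$ is the $AB$ block of the Green's function of the original lattice at $E_k$. With $\Omega=\{j\ge1\}$, define
\begin{equation}\label{eq:nu}
\nu_k=\tr\big(g_k[q_k,\Pi]\big).
\end{equation}
This is a finite sum, since $q_k$ has finite range.

\begin{proposition}\label{prop:nu}
For an ergodic ensemble localized at $E_k$, $\nu_k$ is almost surely a nonrandom integer, and it is constant on each latent phase. It equals $\mathcal N_A-\mathcal N_B$, where $\mathcal N_{A}$ ($\mathcal N_{B}$) counts the normalizable eigenstates of $H_\Omega$ at $E_k$ whose retained part lies on $A$ ($B$).
\end{proposition}

For conventional chiral chains, a bulk-edge correspondence in a mobility gap was proved by Graf and Shapiro \cite{Graf18}. Appendix~\ref{app} gives a proof under our hypothesis \eqref{eq:loc}.

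\section{Analysis of specific models}\label{sec:models}

\subsection{Lattices with a fixed building block}

Theorem~\ref{thm:main} lets the hidden network vary. We now keep it fixed and ask what one given block can do. Take a real block with latent mirror symmetry, whose reduction is
\begin{equation}
\begin{pmatrix}V(E)&a(E)\\a(E)&V(E)\end{pmatrix},
\end{equation}
and assume that no root $E_k$ of $E=V(E)$ is a hidden level. Place several copies (channels) in each cell. Join their $A$ and $B$ sites by direct bonds, which form an arbitrary finite-range matrix $q$. Then
\begin{equation}
q_k=q+a(E_k).
\end{equation}
Let $\lambda_1,\dots,\lambda_\ell$ be the distinct values among the $a(E_k)$.

We mark all roots and deform only $q$. We also allow channels to be relabeled, and trivial channels to be added or removed. These are insulating channels whose bonds stay within a cell and are the same in every cell. The resulting equivalence classes are called stable phases, and stable conventional phases are defined in the same way.

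\begin{theorem}\label{thm:block}
The stable phases of a fixed block correspond one-to-one, through $q\mapsto(q+\lambda_1,\dots,q+\lambda_\ell)$, to $\ell$-tuples of stable conventional phases. The class is AIII for complex bonds and BDI for real bonds.
\end{theorem}

\begin{proof}
The map is clearly well defined. To invert it, we use a linearization of the kind known for matrix polynomials \cite{Gohberg82}. Choose distinct real numbers $\rho_1,\dots,\rho_{\ell-1}$, different from all $\lambda_k$, and consider
\begin{equation}
Q=\begin{pmatrix}y_0&-y_1&\cdots&-y_{\ell-1}\\ I&-\rho_1&&\\ \vdots&&\ddots&\\ I&&&-\rho_{\ell-1}\end{pmatrix}.
\end{equation}
The Schur complement of $Q+\lambda$ on the first block is
\[
\lambda+y_0+\sum_p\frac{y_p}{\lambda-\rho_p}.
\]
A function $y_0+\sum_py_p/(\lambda-\rho_p)$ that vanishes at $\ell$ points vanishes identically. So, for any matrices $N_1,\dots,N_\ell$, there is a unique $Q=Q[N]$ whose Schur complement at $\lambda_k$ is $N_k$, and it is an affine function of the $N_k$.

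Block elimination writes $Q[N]+\lambda_k$ as $N_k\oplus\operatorname{diag}(\lambda_k-\rho_p)$ multiplied by two unit triangular matrices of finite range. Thus it insulates when $N_k$ does. Scaling the off-diagonal parts of these factors to zero shows that it lies in the stable phase of $N_k$. Hence every tuple occurs.

For $N_k=q+\lambda_k$ we have $y_0=q$ and $y_p=0$ for $p\ge1$. Scaling the blocks $I$ to zero then joins $Q[N]$ to $q\oplus\operatorname{diag}(-\rho_p)$, while every $Q+\lambda_k$ remains insulating. So $q$ is stably equivalent to $Q[N]$.

Now let $q$ and $q'$ have equivalent tuples $N$ and $N'$. There are then paths from $N_k\oplus D_k$ to $N_k'\oplus D_k'$, with trivial $D_k,D_k'$, and we may pad all paths to one size. Applying $Q[\cdot]$ joins $Q[N]\oplus Q[D]$ to $Q[N']\oplus Q[D']$. Since $Q[D]$ and $Q[D']$ are trivial channels, $q$ and $q'$ are stably equivalent.
\end{proof}

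Let us apply this to the three blocks with hidden sites in Ref.~\cite{Lin25}. The trimer block $G_1$ has $V=a=t^2/E$, so $a(\pm t)=\pm t$. The block $G_2$ has $V=J^2/E$ and $a(\pm J)=J\pm J_a$. In one dimension both give winding numbers in $\Z^2$, provided $J_a\ne0$.

For the octatomic block $G_3$ with unit couplings, the hidden levels are the zeros of $\Delta=(E^2-2E-1)(E^2+E-1)$, and
\begin{equation}
E-V=\frac{E(E-1)(E^3-6E-3)}{\Delta},\quad a=\frac{2E^2}{\Delta}.
\end{equation}
Here $a(0)=0$ and $a(1)=-1$. At a root of the cubic, $a=E^2/(E^2-E-1)$. This number is irrational, since otherwise the root would solve a rational equation of degree at most two, whereas the cubic is irreducible. It therefore has three distinct conjugates, which are its values at the three roots. So $\ell=5$, and $G_3$ supports winding numbers in $\Z^5$.

\subsection{Multi-atomic chain with prescribed winding numbers}

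We next show that the invariants can be switched on independently by the simplest kind of disorder.

\begin{theorem}\label{thm:tai}
Let $m\geq2$. Choose integers $n_k$, windows $0<W_k^-<W_k^+$, and energies $E_1<\dots<E_m$ spaced by at least $(m+1)\max_kW_k^+$. There is a real periodic chain $H_0$, with two retained sites per cell, such that
\begin{equation}\label{eq:HW}
H=H_0+W\sum_j\omega_j\big(c_{A,j}^\dagger c_{B,j}+\mathrm{h.c.}\big)
\end{equation}
has latent chiral symmetry for all $W\geq0$. Here the $\omega_j$ are independent and uniform in $[-1/2,1/2]$. For $W\ne W_k^\pm$, the chain is localized at $E_k$, and
\begin{equation}
\nu_k=\begin{cases}n_k,&W_k^-<W<W_k^+,\\0,&\text{otherwise}.\end{cases}
\end{equation}
\end{theorem}

The proof occupies the next three subsections.

\subsubsection{System description}

Let $T$ be the shift, $(T\psi)_j=\psi_{j+1}$. We take $H_0$ to be the normal form for the matrices $J_k+t_kT^{n_k}$ in the role of $q_k$, with the poles at the midpoints of the $E_k$. The parameters will satisfy
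\begin{equation}\label{eq:Jt}
0\le t_k<J_k\le W_k^+/2 .
\end{equation}
Each site lies on $z\le m+1$ bonds, and $\delta\ge(m+1)\max_kW_k^+/2$. So Lemma~\ref{lem:nf} applies.

The disorder acts only on $h$. It adds the same chiral term to $\R(E)$ at every energy, and therefore
\begin{equation}\label{eq:qk}
q_k=a+t_kT^{n_k},\qquad a_j=J_k+W\omega_j ,
\end{equation}
where $a$ is diagonal. If $n_k=0$ we set $t_k=0$ and $J_k=W_k^+/2$. Then $g_k=a^{-1}$ obeys Eq.~\eqref{eq:loc} and $\nu_k=0$. From now on $n_k\neq0$ and $t_k>0$, and we drop the index $k$.

\subsubsection{Localization and winding number}

Put $\gamma=\langle\ln|a_j|\rangle-\ln t$. We invert $q$ by
\begin{equation}
g=\begin{cases}
\sum_{l\ge0}a^{-1}(-tT^na^{-1})^l,&\gamma>0,\\[2pt]
\sum_{l\ge0}(-t^{-1}T^{-n}a)^l\,t^{-1}T^{-n},&\gamma<0 .
\end{cases}
\end{equation}
Each matrix element receives at most one term, so both series are two-sided inverses. The entries of the $l$th term are products of independent factors. Their $s$th moments are constants times $\langle|t/a_j|^s\rangle^l$ and $\langle|a_j/t|^s\rangle^l$, respectively. Both averages are finite for $s<1$ and equal 1 at $s=0$, with slopes $-\gamma$ and $\gamma$. Hence Eq.~\eqref{eq:loc} holds for small $s$ whenever $\gamma\ne0$.

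Next, $[q,\Pi]=t\chi T^n$, where $\chi_j=\Pi_{j+n}-\Pi_j$ and $\sum_j\chi_j=n$. Thus
\begin{equation}
\nu=t\sum_j\chi_j\,(T^ng)(j,j).
\end{equation}
The diagonal of $T^ng$ is zero for $\gamma>0$ and $1/t$ for $\gamma<0$. We obtain $\nu=0$ and $\nu=n$, respectively. By the law of large numbers, the edge states decay with the localization length $\Lambda=|n/\gamma|$.

\subsubsection{Phase diagram}

We have $\gamma=f(W/J)-\ln(t/J)$, where $f(x)=\langle\ln|1+x\omega_j|\rangle$ is the function known from the disordered SSH chain \cite{Mondragon14}. With $y=x/2$,
\begin{align}
f(x)&=\frac12\ln|1-y^2|+\frac1{2y}\ln\left|\frac{1+y}{1-y}\right|-1,\\
xf'(x)&=1-\frac1{2y}\ln\left|\frac{1+y}{1-y}\right| .
\end{align}
The last expression is negative for $y<1$, and it increases from $-\infty$ to 1 for $y>1$. So the continuous function $f$ decreases from $f(0)=0$ to a single minimum at some $x_0>2$, and then increases without bound.

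For each level $b$ with $f(x_0)<b<0$, the set $\{f<b\}$ is an interval $(x_-,x_+)$ containing $x_0$. As $b$ rises to zero, $x_+/x_-$ grows continuously from 1 to infinity. Choose $b$ so that this ratio equals $W^+/W^-$, and set
\begin{equation}
J=W^+/x_+,\qquad t=Je^{b}.
\end{equation}
Then Eq.~\eqref{eq:Jt} holds. Moreover, $\gamma<0$ exactly inside the window, and $\gamma=0$ exactly at its ends. This proves Theorem~\ref{thm:tai}.

With $n_k\in\{0,1\}$ the reduction is a nearest-neighbor chain, and all $2^m$ patterns of edge states occur. For comparison, the trimer chain of Ref.~\cite{Lin25} has $q_k=a\mp tT$ at $E_k=\mp t$. Its two winding numbers always jump together.

\subsubsection{Absence of conventional symmetries}

Several winding numbers can also arise when a unitary symmetry splits a lattice into independent chiral chains; see, e.g., Ref.~\cite{Ladder15}. This does not happen here. Let $\mathcal H_b$ be the smallest $H$-invariant subspace that contains the retained sites. It does not depend on the disorder, and its complement consists of decoupled states at the energies $\epsilon_p$.

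\begin{proposition}\label{prop:nosym}
In Eq.~\eqref{eq:HW}, let $W>0$, $\gcd(n_1,\dots,n_m)=1$, and $|n_1|\ne|n_m|$. Suppose a unitary or antiunitary $U$ on $\mathcal H_b$ satisfies
\[
U(H-E_0)U^{-1}=\eta(H-E_0)
\]
for all realizations, with $E_0$ real and $\eta=\pm1$. Then $\eta=1$, and $U$ is a phase or a phase times complex conjugation.
\end{proposition}

\begin{proof}
Since $H$ is real, we may assume that $U$ is unitary. Let $\sigma_j=c_{A,j}^\dagger c_{B,j}+\mathrm{h.c.}$ Comparing realizations that differ in one $\omega_j$ gives $U\sigma_jU^{-1}=\eta\sigma_j$. So $U$ commutes with the projector $\sigma_j^2$, and it acts on the retained sites as $U_S=\bigoplus_ju_j$. Taking the retained block of the resolvent and inverting it, we find
\begin{equation}\label{eq:Usym}
U_S\,M(E_0+\zeta)\,U_S^{-1}=\eta\,M(E_0+\eta\zeta),
\end{equation}
where $M(E)=\R(E)-E$.

Suppose $\eta=-1$. The trace of $M(E)$ over a cell is $-2\varphi(E)$, so $\varphi$ is odd about $E_0$. Its extreme zeros $E_1$ and $E_m$ are then mirror images, and $U_SM_1U_S^{-1}=-M_m$. This is impossible, because the two matrices have different ranges $|n_1|$ and $|n_m|$.

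Hence $\eta=1$, and $U_S$ commutes with each $M_k$. For $n_k\ne0$ this gives $u_j|B\rangle\langle A|=|B\rangle\langle A|u_{j+n_k}$. Thus $|B\rangle$ is an eigenvector of $u_j$. As $u_j$ also commutes with $\sigma_j$, it is a phase, and $u_{j+n_k}=u_j$. The condition on the greatest common divisor makes all these phases equal. Finally, $U$ commutes with $H$, so it equals this phase on all of $\mathcal H_b$.
\end{proof}

As a conventional ensemble, this chain is irreducible and belongs to class AI, which is trivial in one dimension. Nevertheless, it has disorder-induced edge states pinned at the energies $E_k$. The argument against $\eta=-1$ also applies to a single realization, for any $U$ that preserves the retained part of each cell. Unlike a commuting latent symmetry \cite{Rontgen21}, a latent chiral symmetry therefore need not extend to the full lattice.

\subsection{Gapped TAIs in any dimension}

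Uniform disorder as in Eq.~\eqref{eq:HW} can never produce a gapped TAI. The almost-sure spectrum contains that of every admissible configuration \cite{Kunz80,Kirsch82}, so it grows with $W$. A gap at $E_k$ would then stay open down to $W=0$; see Ref.~\cite{Bal26} for the continuum analog. For example, in the trimer chain of Ref.~\cite{Lin25} with $t=1$ and $J=1.05$, the critical configuration $a_j\equiv1$ is admissible once $W\geq0.1$. The gap seen there inside the topological window is thus a finite-size effect, and the phase is of the localized type.

A true gap is possible with bimodal disorder. The construction below is an exact version of the mass renormalization of Ref.~\cite{Groth09}; gap-preserving disorder in the continuum is treated in Ref.~\cite{Bal26}.

\begin{proposition}\label{prop:gap}
Let $N_1,\dots,N_m$ be periodic gapped Hamiltonians in an Altland-Zirnbauer class. Let $\tau$ be a periodic on-site member of the class with $\tau^2=I$, representing the trivial phase. There is a periodic lattice with this latent symmetry in the phase $(\tau\oplus\tau,\dots,\tau\oplus\tau)$, which independent mean-zero disorder on its retained sites drives into the gapped phase $(N_1\oplus\tau,\dots,N_m\oplus\tau)$.
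\end{proposition}

\begin{proof}
Choose $\mu>\max_k\|N_k\|$ and $0<g_0\le\min_k\|N_k^{-1}\|^{-1}$. Let $\xi$ multiply cell $x$ by $\xi_x$, where the $\xi_x$ are real, independent, identically distributed, of mean zero, and satisfy $|\xi_x^2-1|\le g_0/2\mu$. On two copies of the retained sites, put
\begin{equation}
M_k(W)=\begin{pmatrix}N_k+\mu\tau&W\xi\tau\\W\xi\tau&\mu\tau\end{pmatrix}.
\end{equation}
At $W=0$, scaling $N_k$ to zero keeps the gap open, so the phase is that of $\tau\oplus\tau$. At $W=\mu$,
\[
M_k=L_\xi^\dagger\big\{[N_k+\mu(1-\xi^2)\tau]\oplus\mu\tau\big\}L_\xi,\quad
L_\xi=\begin{pmatrix}I&0\\ \xi&I\end{pmatrix}.
\]
The factor $L_\xi$ commutes with the symmetries and can be deformed to the identity. The correction to $N_k$ has norm at most $g_0/2$ and can be switched off. So $M_k(\mu)$ is gapped and lies in the phase of $N_k\oplus\tau$.

The disorder term does not depend on $k$. We therefore take the normal form of the matrices $cM_k(0)$, with $c$ small, and add $c$ times this term to $h$.
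\end{proof}

Every entry of Table~\ref{tab} is thus realized by a gapped TAI.

\section{Summary and outlook}\label{sec:summary}

We have classified disordered insulators with latent symmetry in terms of conventional ones. With $m$ marked energies, the reductions $M_1,\dots,M_m$ form a complete and independent set of topological data. This gives a precise answer to the question of Ref.~\cite{Lin25}. At one energy, latent symmetry does not go beyond the conventional classification. At several energies it does, and uncorrelated bond disorder in a real chain can induce any set of winding numbers.

Some limits should be noted. In the ungapped case we have worked with localization at the marked energies, and we have not proved localization on intervals around them. There, Theorem~\ref{thm:main} reduces the latent problem to the conventional one, and we have constructed explicit invariants only for chiral chains. We have also assumed finite hidden clusters; extended hidden networks can carry topology of their own. Since the chain of Theorem~\ref{thm:tai} has real couplings and a clean hidden network, it appears well suited to the electric circuits already used for latent SSH models \cite{Rontgen24}.

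\appendix
\section{Winding number without a gap}\label{app}

We prove Proposition~\ref{prop:nu} and drop the index $k$. By Eq.~\eqref{eq:loc}, the sum
\[
\sum_{x,y}(1+|x|)^{-2}e^{\kappa|x-y|/2}|g(x,y)|^s
\]
has a finite mean. Hence, almost surely,
\begin{equation}
|g(x,y)|\le C_\omega(1+|x|)^{2/s}e^{-\kappa|x-y|/2s}.
\end{equation}
The rows and columns of $g$ thus decay exponentially, and $g$ preserves the space $\mathcal S$ of sequences that decay faster than any power. Products of such matrices converge absolutely. In particular, the inverse $g$ is unique, and so it is covariant under translations.

Let $q_+=\Pi q\Pi$, $g_+=\Pi g\Pi$, and $\Pi^\perp=I-\Pi$. On the half chain,
\begin{equation}
\begin{aligned}
g_+q_+&=I-F_1,&F_1&=\Pi g\Pi^\perp q\Pi,\\
q_+g_+&=I-F_2,&F_2&=\Pi q\Pi^\perp g\Pi .
\end{aligned}
\end{equation}
Both $F_1$ and $F_2$ have finite rank. Since $[q,\Pi]=\Pi^\perp q\Pi-\Pi q\Pi^\perp$, we have $\nu=\tr F_1-\tr F_2$. The standard trace formula for the index, applied on $\Pi\mathcal S$, now gives
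\begin{equation}
\nu=\dim\ker q_+-\operatorname{codim}\operatorname{ran}q_+ .
\end{equation}
This formula is purely algebraic. It is evident when $g_+$ is replaced by a generalized inverse for which $F_1$ and $F_2$ project onto the kernel and onto a complement of the range. That replacement changes $g_+$ by a finite-rank operator $F$, and it changes the difference of traces by $\pm\tr[F,q_+]=0$.

A normalizable solution of $q_+\psi=0$ obeys $\psi=F_1\psi$. It is a finite combination of columns of $g$, so it lies in $\mathcal S$. Likewise, a linear functional that annihilates $q_+\Pi\mathcal S$ equals its composition with $F_2$. It is a finite combination of rows of $g$, so it corresponds to a normalizable solution of $q_+^\dagger\phi=0$. Conversely, every such solution defines such a functional. Therefore $\nu=\dim\ker q_+-\dim\ker q_+^\dagger$ on normalizable states. By Eq.~\eqref{eq:factor}, this equals $\mathcal N_A-\mathcal N_B$.

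Moving the cut by one cell, with projector $P$, changes $\nu$ by $\pm\tr(g[q,P])$. This is the difference between the numbers of $A$ and $B$ sites in the cell, which is zero. So $\nu$ is translation invariant, and by ergodicity it is nonrandom.

Finally, two points on a path satisfy $g-g'=g(q'-q)g'$. Equation~\eqref{eq:loc} and the Cauchy-Schwarz inequality give
\begin{equation}
\big\langle|g(x,y)-g'(x,y)|^{s/2}\big\rangle\le C'\sup_\omega\|q-q'\|^{s/2}.
\end{equation}
As Eq.~\eqref{eq:nu} involves finitely many entries of $g$, the integer $\nu$ is continuous in probability along the path. Being nonrandom, it is constant.

\end{document}
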